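\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ex}[thm]{Example}
\numberwithin{thm}{section}
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\sD}{{\mathcal D}}
\newcommand{\sF}{{\mathcal F}}
\newcommand{\sS}{{\mathcal S}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Tot}{{\rm Tot}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Self-adjointness]{Self-adjointness for polynomial Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the number of variables for which one can decide whether a
symmetric differential operator with polynomial coefficients is essentially
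self-adjoint. In one variable, even for matrices of operators, the deficiency
indices are computable semialgebraic functions of the coefficients. In two
variables the problem is $\Pi^0_2$-complete, already for nonnegative scalar
operators of bounded degree.
\end{abstract}
\subjclass[2020]{Primary 47B25, 03D35; Secondary 34E05, 81Q10}
\maketitle

\section{Introduction}

Here are three symmetric operators on the Schwartz space of the line, with
$p=-i\,d/dx$:
\begin{align*}
&p^2+x^4 && \text{exactly one self-adjoint extension,}\\
&p^2-x^4 && \text{infinitely many,}\\
&x^3p+px^3 && \text{none.}
\end{align*}

Only the first determines a quantum dynamics. One would like to tell which case
occurs from the coefficients of an arbitrary polynomial in positions and
momenta. The question is of current interest in quantum optics, where the
variables are called modes, and where families of operators have been treated
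one at a time (cf.\ \cite{FK}). Two general results are known. Fischer,
Schulz-Baldes, Burgarth and Lonigro \cite{FS} express the deficiency indices of
any operator in one variable as ranks of limits of matrices. This is a good
numerical test, but its last step is to judge whether a decreasing sequence
tends to zero, so it is not a decision procedure. In the other direction,
Rudolph et al.\ \cite{R} prove that essential self-adjointness is undecidable in
general. As far as we know, the earlier undecidability results for such
operators (\cite{CJ}, \cite{R}) all come from Hilbert's tenth problem, with one
mode for each unknown. That method gives nothing for two modes, since Hilbert's
tenth problem in two unknowns is open, and it does not reach beyond the halting
problem and its complement. It has thus remained open where undecidability
begins, and how hard the problem really is. We settle both questions.

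Let $A_n=\C\la x_1,\dotsc,x_n,\p_1,\dotsc,\p_n\ra$ be the Weyl algebra, with the
involution $x_j^*=x_j$, $\p_j^*=-\p_j$. Degree always means total degree in the
$x_j$ and $\p_j$. An $r\times r$ matrix $H$ over $A_n$ is {\it symmetric} if it
equals its formal adjoint. We view it as an operator in $L^2(\R^n)^r$ with
domain $\sS(\R^n)^r$. Its {\it deficiency indices} are the dimensions of the
spaces
\begin{equation}\label{def}
\{u\in L^2(\R^n)^r : Hu=\lambda u\},\qquad \lambda=\pm i,
\end{equation}
the equation being taken in the sense of distributions. The operator is
essentially self-adjoint if and only if both indices vanish, and it has a
self-adjoint extension if and only if they are equal (\cite{RS}, \S X.1).

Recall that a set of integers is $\Pi^0_2$ if it is defined by a formula
$\forall v\,\exists t\,\phi$ with $\phi$ decidable. The set $\Tot$ of all $k$
such that the $k$-th Turing machine halts on every input is complete for this
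class (\cite{So}, chap.~IV).

\begin{thm}\label{main}
{\rm (i)} On the real vector space of symmetric $r\times r$ matrices over $A_1$
of degree $\le d$, the deficiency indices are semialgebraic functions. Polynomial
inequalities over $\Q$ defining their level sets can be computed from $r$ and
$d$. In particular, a terminating algorithm finds the deficiency indices of any
such matrix with algebraic coefficients.

{\rm (ii)} There are an integer $d_0$ and a computable sequence $L_k\in A_2$,
with rational coefficients and degree $\le d_0$, such that
$$L_k^*L_k\ \text{is essentially self-adjoint}\iff k\in\Tot .$$
For every $n\ge2$, essential self-adjointness of symmetric elements of $A_n$ with
coefficients in $\Q(i)$ is a $\Pi^0_2$-complete problem.
\end{thm}

Part (ii) is stronger than undecidability. By the limit lemma (\cite{So},
chap.~III), no algorithm can even produce, for each operator in two variables, a
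sequence of guesses which is eventually correct. Our $d_0$ is large, and we have
nothing to say about operators of small degree in two variables.

The proof of (i) combines classical tools: Glazman's decomposition \cite{G}, the
asymptotic theory of irregular singular points, and Tarski's theorem. The point
is that the Stokes and connection matrices drop out, and that a bounded number of
terms of the formal solutions suffices. For (ii) we write a discrete wave
operator inside $A_2$ and impose Dirichlet conditions on finitely many lines. As
in John's work \cite{J} on the vibrating string, the solutions are governed by
the graph obtained by following characteristics from one boundary point to the
next. Essential self-adjointness detects the infinite components of this graph,
and the lines can be placed so that it is the transition graph of a register
machine.

\begin{ex}\rm
(i) Let $H=p^4+px^2p+cx^2$ with $c\in\R$. At either end of the line, two
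solutions of $Hu=\lambda u$ have exponential factors $\exp(\pm x^2/2)$. If
$c\neq0$, the other two behave like $x^{-1}\exp(\pm\sqrt c\,x)$. If $c=0$, they
behave like $x^\rho$ with $\rho(\rho+1)=-\lambda$, and exactly one root has
$\re\rho<-\frac12$. So the square integrable solutions at each end form a space
of dimension $2$ if $c\ge0$, and $3$ if $c<0$. By theorem \ref{count} below, both
indices are $2+2-4=0$ in the first case and $3+3-4=2$ in the second.

\noindent (ii) Let the $k$-th machine, on input $v$, search for a pair of twin
primes larger than $v$. Then $L_k^*L_k$ is essentially self-adjoint if and only
if there are infinitely many twin primes.
\end{ex}

\section{Formal solutions}

In this section $H$ is a symmetric $r\times r$ matrix over $A_1$ of degree
$\le d$. We fix $\lambda=\pm i$ and put $P=H-\lambda$.

\begin{lem}\label{ore}
There is an integer $D$, computable from $r$ and $d$, such that
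$$BP=b\cdot1,\qquad PB'=b'\cdot 1$$
for some matrices $B,B'$ over $A_1$ and some non-zero $b,b'\in A_1$, all of
degree $\le D$.
\end{lem}
\begin{proof}
Let $F_k\subset A_1$ be the space of elements of degree $\le k$. Its dimension is
$\binom{k+2}{2}$. Since $P$ is injective on $\sS(\R)^r$, left multiplication by
$P$ is injective on matrices. Hence the subspaces $P\cdot M_r(F_k)$ and
$F_{k+d}\cdot1$ of $M_r(F_{k+d})$ have non-zero intersection as soon as
$r^2\dim F_k>(r^2-1)\dim F_{k+d}$. Choose such a $k$ and put $D=k+d$. This gives
$B'$ and $b'$. For $B$ and $b$, argue with $H-\bar\lambda$ and take adjoints.
\end{proof}

For real $t$, the automorphism $x\mapsto x+tp$, $p\mapsto p$ preserves degrees.
It is induced by a unitary operator preserving $\sS(\R)$, so it does not change
the deficiency indices. If $b$ has degree $k$ and leading form $b_k(x,p)$, the
coefficient of $p^k$ in its transform is $b_k(t,1)$, which is non-zero for some
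$t\in\{0,\dotsc,D\}$. We may therefore assume
\begin{equation}\label{monic}
b=\p^k+\sum_{j<k}\beta_j(x)\p^j,\qquad \deg\beta_j\le k-j .
\end{equation}
The components of a solution of $Pu=0$ are killed by $b$. So every distribution
solution on an interval extends to an entire solution. Let $V$ be the space of
these solutions, and $V_\pm\subset V$ the subspace of those which are square
integrable near $\pm\infty$.

Let $\sD=\C(x)\la\p\ra$. The module $\sD^r/\sD^rP$ has dimension $m\le rD$ over
$\C(x)$. After choosing a basis, $Pu=0$ is equivalent, both for formal solutions
and for functions of $x\gg0$, to a system
$$Y'=AY,\qquad u=CY,$$
where $A$ and $C$ are rational matrices and $A$ has size $m$. In particular
$\dim V=m$. Put $s=(rD)!$. By the theorem of Hukuhara and Turrittin (\cite{W},
Theorem 19.1, and \cite{PS}, chap.~3), the system has a formal fundamental matrix
$\widehat F(x)x^{\Theta}e^{Q(x)}$. Here $\widehat F\in GL_m(\C((x^{-1/s})))$, the
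matrix $Q$ is diagonal with entries in $x^{1/s}\C[x^{1/s}]$, and $\Theta$ is
constant and commutes with $Q$. The system also has a true fundamental matrix
$F(x)x^{\Theta}e^{Q(x)}$, with $F$ asymptotic to $\widehat F$ as $x\to+\infty$.

It follows that the formal solutions of $Pu=0$ are the sums of solutions of the
form
\begin{equation}\label{series}
e^{q(x)}\sum_{j\ge0}x^{\rho-j/s}f_j(\log x),
\end{equation}
where $q\in x^{1/s}\C[x^{1/s}]$, $\rho\in\C$, and the $f_j$ are vectors of
polynomials of degree $<rD$. They are identified linearly with the elements of
$V$, in such a way that a solution \eqref{series} is the asymptotic expansion of
the corresponding function. By \eqref{monic}, only $q$ of degree $\le2$ in $x$
occur, since otherwise nothing could cancel the term $(q')^k$.

Let $\Lambda(q,\rho)$ be the vector space of all $f_0$ occurring in formal
solutions \eqref{series}, and set
$$m_+=\sum_{e^qx^\rho\in L^2(1,\infty)}\dim\Lambda(q,\rho).$$
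Define $m_-$ in the same way after replacing $x$ by $-x$. The space of formal
solutions is a direct sum over the classes $(q,\rho\bmod\frac1s\Z)$. Each summand
is filtered by $\rho$, with graded pieces $\Lambda(q,\rho)$. So the sum of
$\dim\Lambda(q,\rho)$ over all pairs is $m$.

\begin{thm}\label{count}
Under the normalization \eqref{monic}, the space \eqref{def} has dimension
$m_++m_--m$.
\end{thm}
\begin{proof}
The space in question is $V_+\cap V_-$, so it is enough to prove the next two
lemmas.

\begin{lem}
$V_++V_-=V$.
\end{lem}
\begin{proof}[proof of lemma]
We have $\|(H-\bar\lambda)f\|\ge\|f\|$ on $\sS(\R)^r$. By duality, every element
of $L^2(\R)^r$ is of the form $Pv$ with $v\in L^2(\R)^r$. Let $u\in V$, and let
$\chi$ be a smooth function equal to $0$ near $-\infty$ and to $1$ near
$+\infty$. Then $P(\chi u)$ is smooth with compact support, so it equals $Pv$
with $v$ square integrable. Now $\chi u-v\in V_-$ and $(1-\chi)u+v\in V_+$, and
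their sum is $u$.
\end{proof}

\begin{lem}
$\dim V_\pm=m_\pm$.
\end{lem}
\begin{proof}[proof of lemma]
We work at $+\infty$. Decompose $u\in V$ according to the classes
$(q,\rho\bmod\frac1s\Z)$. This gives
$$u=\sum_\alpha e^{q_\alpha}x^{\rho_\alpha}(\log x)^{j_\alpha}(v_\alpha+o(1)),
\qquad 0\ne v_\alpha\in\C^r,$$
with distinct pairs $(q_\alpha,\rho_\alpha)$. We must show that $u\in V_+$ if and
only if every $e^{q_\alpha}x^{\rho_\alpha}$ is in $L^2(1,\infty)$. The condition
is clearly sufficient. Suppose it fails. Two of the functions
$|e^{q_\alpha}x^{\rho_\alpha}|(\log x)^{j_\alpha}$ are either equal or have ratio
tending to $0$ or $\infty$. Let $\mu$ be the largest. Then $\mu^2\ge1/x$ for
large $x$, and
$$u/\mu=\sum\nolimits'e^{i\theta_\alpha}v_\alpha+o(1),\qquad
\theta_\alpha=\im q_\alpha+(\im\rho_\alpha)\log x,$$
where the sum is over the terms of size $\mu$. Their phases $\theta_\alpha$ are
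distinct. For $\alpha\ne\beta$, the integral
$\int_2^Xe^{i(\theta_\alpha-\theta_\beta)}dx/x$ is bounded in $X$. This is a
direct computation if $q_\alpha=q_\beta$, and an integration by parts otherwise.
Hence
$$\int_2^X|u/\mu|^2\,\frac{dx}{x}\sim\Big(\sum\nolimits'|v_\alpha|^2\Big)\log X,$$
and $u\notin V_+$.
\end{proof}

The theorem follows.
\end{proof}

It remains to see that $\Lambda(q,\rho)$ is given by finitely many linear
equations, whose number does not depend on $\rho$. We say that a series of the
shape \eqref{series}, with $f_j$ of any bounded degree, has {\it order} $\le\rho$.
If $\deg q\le2$, an operator of degree $\le k$ raises the order by at most $k$.

\begin{lem}\label{finite}
Let $\deg q\le2$ and $K=s(2D+d+1)$. Then $f_0\in\Lambda(q,\rho)$ if and only if
$f_0$ is the first term of a sequence $f_0,\dotsc,f_K$ of vectors of polynomials
of degree $<rD$ such that, for
$$\tilde u=e^q\sum_{j\le K}x^{\rho-j/s}f_j(\log x),$$
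the order of $P\tilde u$ is $\le\rho-2D-1$.
\end{lem}
\begin{proof}
For necessity, truncate a formal solution. For sufficiency, write
$$e^{-q}b'e^q=\sum_{\nu\le\nu_0}x^\nu c_\nu(x\p),$$
a finite sum over $\nu\in\frac1s\Z$, with polynomials $c_\nu$ and
$c_{\nu_0}\neq0$. If $\beta(x)\p^k$ is the term of highest order of $b'$, the
coefficient of $(x\p)^k$ in this sum is $\beta(x)x^{-k}$. Hence $\nu_0\ge-D$. The
operator $c_{\nu_0}(x\p)$ is surjective on $x^\sigma\C[\log x]$ for every
$\sigma$, and it preserves the degree in $\log x$ for all but finitely many
$\sigma$. So we can solve $b'v=P\tilde u$ term by term, with $v$ of order
$\le\rho-D-1$. Then $\tilde u-B'v$ is a formal solution. Since $B'v$ has order
$\le\rho-1$, its first coefficient is $f_0$.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}\,{\rm (i)}]
Fix $r$ and $d$, and identify $\C$ with $\R^2$. We write the deficiency indices
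in the first order language of real closed fields. For each
$t\in\{0,\dotsc,D\}$, it is a first order condition on $H$ that the transform of
$P$ admit $B$ and $b$ of degree $\le D$ with $BP=b\cdot1$ and \eqref{monic}. We
use the least $t$ for which it holds. The polynomial $q$ has $2s$ complex
coefficients. By lemma \ref{finite}, $\dim\Lambda(q,\rho)\ge j$ is a first order
condition on $(H,q,\rho)$. So is $e^qx^\rho\in L^2(1,\infty)$: either $\re q$ has
negative leading coefficient, or $\re q=0$ and $\re\rho<-\frac12$. At most $rD$
pairs $(q,\rho)$ have $\Lambda(q,\rho)\ne0$. Thus $m$, $m_+$ and $m_-$ are defined
by first order formulas which can be written down from $r$ and $d$. Now apply
theorem \ref{count} and Tarski's effective elimination of quantifiers \cite{T}.
\end{proof}

\section{Graphs}

Write $\N=\{0,1,2,\dotsc\}$, and $\la z\ra=1+z_1+z_2$ for $z\in\N^2$. Let $\sF$ be
the space of finitely supported functions on $\N^2$. Norms without subscript are
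$\ell^2$-norms. Let $T_1\phi(z)=\phi(z_1+1,z_2)$ and $T_2\phi(z)=\phi(z_1,z_2+1)$.
Fix an integer $h\ge1$, and consider the discrete wave operator
$$\Box=(T_1-T_2)(T_1^{h+1}-T_2),$$
with characteristic coordinates
$$\xi(z)=z_1+z_2,\qquad \eta(z)=z_1+(h+1)z_2 .$$

We define a bipartite graph $\Gamma$. It has two vertices $[t]$ and $[t]'$ for
each {\it label} $t\in\N$. Its edges are the points $z\in\N^2$, and $z$ joins
$[\xi(z)]$ to $[\eta(z)]'$. Each vertex lies on finitely many edges. For a
function $F$ on the vertices, put
$$dF(z)=F([\xi(z)])-F([\eta(z)]').$$
For $Z\subset\N^2$, let $\Gamma_Z$ be the subgraph with all the vertices and with
edge set $Z$. Thus $dF$ vanishes on $Z$ if and only if $F$ is constant on the
components of $\Gamma_Z$.

Let $w$ and $\omega$ be real functions on $\N^2$ satisfying
\begin{equation}\label{weights}
w=0\ \text{ on } Z,\qquad |w(z)|\ge\la z\ra^2\ \text{ off } Z,\qquad
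\omega(z)\ge\la z\ra^4 .
\end{equation}
Define
$$Lu=\omega\,\Box(wu).$$
The matrix of $L$ has finitely many non-zero entries in each row and column. So
$L$ and its transpose $L^t$ act on all functions on $\N^2$ and preserve $\sF$. The
Hilbert space adjoint of $L^tL|_{\sF}$ is given by the same matrix on its maximal
domain in $\ell^2(\N^2)$.

\begin{thm}\label{graph}
Consider $L^tL$ as an operator in $\ell^2(\N^2)$ with domain $\sF$.

{\rm (i)} If $\Gamma_Z$ is a forest with finite components, $L^tL$ is essentially
self-adjoint.

{\rm (ii)} If $\Gamma_Z$ has two distinct infinite components whose labels are
multiples of $h$, then $L^tL$ is not essentially self-adjoint.
\end{thm}

The mechanism in (ii) is familiar for Laplacians on weighted graphs, where a
boundary at infinity of finite positive capacity obstructs self-adjointness
(cf.\ \cite{HK}).

\begin{proof}
We need the following facts about $\Box$.

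\begin{lem}\label{box}
{\rm (a)} $\Box\phi=0$ if and only if $\phi=dF$ for some $F$.

{\rm (b)} The vertices whose labels are positive multiples of $h$ lie in one
component of $\Gamma$. If $dF\in\sF$, then $F$ takes the same value at all but
finitely many of them.

{\rm (c)} For each $z$ there is a real $\psi_z\in\sF$ with $\Box\psi_z=\delta_z$
and $\|\psi_z\|_1\le\la z\ra^2$.
\end{lem}
\begin{proof}[proof of lemma]
The two factors of $\Box$ commute. The first kills functions of $\xi$ and the
second kills functions of $\eta$, so $\Box\,dF=0$. Since $\Box$ is monic of degree
$2$ in $T_2$, a solution of $\Box\phi=0$ is determined by its values on the rows
$z_2=0,1$. The edge $(t,0)$ joins $[t]$ to $[t]'$, and the edge $(t-1,1)$ joins
$[t]$ to $[t+h]'$. So these two rows consist of an isolated edge at the origin
and the disjoint paths
$$[t]',\ [t],\ [t+h]',\ [t+h],\ [t+2h]',\ \dotsc\qquad(1\le t\le h).$$
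Any function on them is the restriction of some $dF$. This proves (a), and the
path with $t=h$ gives (b).

For $c\ge1$, the operator $T_1^c-T_2$ sends the characteristic function of
$$\{(z_1+c(j+1),\,z_2-j) : 0\le j\le z_2\}$$
to $\delta_z$. This set has $z_2+1$ points, each with second coordinate
$\le z_2$. Using this for $c=1$ and then for $c=h+1$, we get $\psi_z$ with
$\|\psi_z\|_1\le(z_2+1)^2$.
\end{proof}

Note that $\sum_z\la z\ra^{-4}<\infty$. If $\phi$ vanishes on $Z$, we write
$\phi/w$ for the quotient off $Z$, extended by zero. Then $L(\phi/w)=\omega\Box\phi$,
and $\|\phi/w\|\le C\|\phi\|_\infty$ by \eqref{weights}. Here and below $C$
denotes an absolute constant.

Assume now the hypothesis of (i). Since all the matrices are real, we may work
with real functions.

\begin{lem}\label{inverse}
There are $u_z\in\sF$ with $Lu_z=\delta_z$ and $\sum_z\|u_z\|^2<\infty$.
\end{lem}
\begin{proof}[proof of lemma]
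Choose a root in each tree of $\Gamma_Z$. There is a unique function $F$ which
vanishes at the roots and satisfies $dF=\psi_z$ on $Z$. It is obtained by summing
$\pm\psi_z$ along the path to the root, so $|F|\le\la z\ra^2$. It vanishes on
every tree which has no edge in the support of $\psi_z$, so it has finite support.
Thus $\phi_z=\psi_z-dF$ lies in $\sF$, vanishes on $Z$, and satisfies
$\Box\phi_z=\delta_z$ and $\|\phi_z\|_\infty\le3\la z\ra^2$. Put
$u_z=\omega(z)^{-1}\phi_z/w$. Then $Lu_z=\delta_z$ and $\|u_z\|\le C\la z\ra^{-2}$.
\end{proof}

\begin{lem}\label{kernel}
Every $v\in\ell^2$ with $Lv=0$ is an $\ell^2$-limit of elements of
$\sF\cap\ker L$.
\end{lem}
\begin{proof}[proof of lemma]
Functions supported on $Z$ are killed by $L$, so we may assume that $v=0$ on $Z$.
By lemma \ref{box}(a), $v=dF/w$ with $F$ constant on the components of $\Gamma_Z$.
The truncation $F_c=\max(-c,\min(F,c))$ is again constant on components, and
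$|dF_c|\le|dF|$. By dominated convergence $dF_c/w\to v$ as $c\to\infty$. We may
thus assume $|F|\le c$. Let $F^{(j)}$ be equal to $F$ on the first $j$ components,
in some enumeration, and to zero elsewhere. The components are finite, so
$dF^{(j)}/w\in\sF\cap\ker L$. These functions tend to $v$ pointwise and are
dominated by $2c\la z\ra^{-2}$.
\end{proof}

As $L^tL\ge0$, to prove (i) it suffices to show that $u\in\ell^2$ and $L^tLu=-u$
imply $u=0$ (\cite{RS}, Theorem X.26). Put $y=Lu$. Then
$$y(z)=\la y,Lu_z\ra=\la L^ty,u_z\ra=-\la u,u_z\ra ,$$
so $y\in\ell^2$ by lemma \ref{inverse}. By the same lemma, the series
$\sum_zy(z)u_z$ converges in $\ell^2$ to some $u'$. The images of its partial sums
under $L$ converge in $\ell^2$ to $y$, and so $L(u-u')=0$. Applying lemma
\ref{kernel} to $u-u'$, we obtain $f_j\in\sF$ with $f_j\to u$ and $Lf_j\to y$ in
$\ell^2$. Therefore
$$\|y\|^2=\lim\la Lf_j,y\ra=\lim\la f_j,L^ty\ra=-\|u\|^2,$$
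and $u=0$.

For (ii), let $K$ and $K'$ be the two components. They do not contain $[0]$ or
$[0]'$, since these two vertices are joined only to each other. By K\"onig's lemma
they contain infinite simple paths $R$ and $R'$. By lemma \ref{box}(b), a finite
simple path $W$ in $\Gamma$ leads from the first vertex of $R$ to the first vertex
of $R'$. Consider the doubly infinite walk which comes in along $R$, follows $W$,
and goes out along $R'$. For $\phi\in\sF$, let $I(\phi)$ be the sum of
$\pm\phi(z)$ over the edges of this walk, with the sign $+$ when $z$ is traversed
from $[\xi(z)]$ to $[\eta(z)]'$. Let $I_W(\phi)$ be the part of the sum coming
from $W$. No edge is used more than twice, so $|I(\phi)|\le2\|\phi\|_1$.

If $\phi=dF\in\sF$, the sum telescopes, and $I(\phi)=0$ by lemma \ref{box}(b). For
any $\phi\in\sF$, this applies to $\phi-\sum_z(\Box\phi)(z)\,\psi_z$, by lemma
\ref{box}(a). Hence
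$$|I(\phi)|\le2\sum_z\la z\ra^2|\Box\phi(z)|\le C\|\omega\Box\phi\| .$$
Take $\phi=wf$ with $f\in\sF$. The edges of $R$ and $R'$ lie in $Z$, where $w=0$,
so
\begin{equation}\label{flux}
|I_W(wf)|\le C\|Lf\|\qquad(f\in\sF).
\end{equation}
Now let $1_K$ be the characteristic function of the vertices of $K$, and put
$u=d1_K/w$. Then $u\in\ell^2$, $Lu=0$, and $I_W(wu)=I_W(d1_K)=1$. If $L^tL$ were
essentially self-adjoint, there would be $f_j\in\sF$ with $f_j\to u$ and
$L^tLf_j\to0$. Then $\|Lf_j\|^2=\la L^tLf_j,f_j\ra\to0$, while $I_W(wf_j)\to1$
because $W$ is finite. This contradicts \eqref{flux}.
\end{proof}

\section{Machines}

We now construct the operators $L_k$. The graph comes first. Given an integer
$\kappa$, a {\it rule} is an expression
$$(\sigma,\alpha x+\beta)\longrightarrow(\sigma',\alpha'x+\beta')$$
with integers $0\le\sigma,\sigma'<\kappa$, $\alpha,\alpha'\ge1$ and
$\beta,\beta'\ge0$. A finite list of rules defines a locally finite graph on
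$\{0,\dotsc,\kappa-1\}\times\Z_{>0}$, with one edge for each rule and each integer
$x\ge1$. We call $(\sigma,\alpha,\beta)$ and $(\sigma',\alpha',\beta')$ the two
{\it sides} of the rule.

The encoding of register machines by such rules is due to Conway \cite{C}, and
$\Pi^0_2$-completeness results for them are in \cite{KS} and \cite{B}. We need a
version with a fixed number of rules and with control of the slopes, so we give
the proof.

\begin{lem}\label{rules}
There are integers $\kappa,J,M$, with $\kappa$ odd, and an algorithm which assigns
to each $k$ a list of $J$ rules with the following properties.

{\rm (a)} In each rule $\alpha$ is odd, $\alpha'$ is even,
$M^{-1}\le\alpha'/\alpha\le M$, and all prime factors of $\alpha\alpha'$ are
$\le M$.

{\rm (b)} The graph $G_k$ of the list is a forest. If $k\in\Tot$, its components
are finite. If $k\notin\Tot$, it has at least two infinite components.
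\end{lem}
\begin{proof}
A register machine has registers $R_1,\dotsc,R_g$ with values in $\N$, and
finitely many states. Each state $\sigma$ carries one instruction of the following
kinds: halt; add $1$ to $R_i$ and pass to $\sigma'$; if $R_i>0$, subtract $1$ from
it and pass to $\sigma'$, and otherwise pass to $\sigma''$. We allow one more
instruction: pass to $\sigma'$ if $R_1=k$, and otherwise halt.

Every primitive recursive relation is decided by a loop program \cite{MR}. After
expanding assignments by means of auxiliary registers, such a program is built
from additions of $1$ by concatenation and by loops of the form ``while $R_i>0$,
subtract $1$ from $R_i$ and do $\mathsf P$'', where $\mathsf P$ does not involve
$R_i$. By induction on the nesting of the loops, it reaches its end from any of
its states, whatever the registers contain. Our machine is as follows.
\begin{enumerate}
\item Halt unless $R_1=k$.
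\item Run a loop program which clears the registers beyond $R_3$ and then decides
whether the Turing machine with number $R_1$ halts on input $R_2$ within $R_3$
steps, leaving $R_1,R_2,R_3$ unchanged.
\item If it does, halt. If not, add $1$ to $R_3$ and return to (1).
\end{enumerate}
Only the first instruction depends on $k$. An infinite run, from any state and any
register contents, passes through (1) infinitely often. From its first passage on
we have $R_1=k$, the value of $R_2$ at (1) is constant, and that of $R_3$
increases. So the $k$-th Turing machine does not halt on input $R_2$. Conversely,
an input on which it does not halt gives an infinite run. Thus an infinite run
exists if and only if $k\notin\Tot$.

Number the states $0,\dotsc,\kappa-1$, adding an unused one if necessary to make
$\kappa$ odd. Let $p_1,\dotsc,p_g$ be distinct odd primes, and $M=2\max p_i$. A
pair $(\sigma,y)$ with $y\ge1$ represents the configuration with state $\sigma$ in
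which $R_i$ is the exponent of $p_i$ in $y$. A step of the machine multiplies or
divides $y$ by $p_i$ if it changes $R_i$. In addition, we let every step multiply
$y$ by $2$. The transitions are then
\begin{align*}
&(\sigma,x)\to(\sigma',2p_ix) && \text{(addition)},\\
&(\sigma,p_ix)\to(\sigma',2x) && \text{(subtraction)},\\
&(\sigma,p_ix+\beta)\to(\sigma'',2(p_ix+\beta)),\quad 0<\beta<p_i
 && (R_i=0),\\
&(\sigma,p_1^k(p_1x+\beta))\to(\sigma',2p_1^k(p_1x+\beta)),\quad 0<\beta<p_1
 && (R_1=k).
\end{align*}
These are our rules. Their number does not depend on $k$, and (a) holds. The graph
$G_k$ is the full transition graph with finitely many edges removed, namely those
with $x=0$ in the last two lines. Removing finitely many edges from a locally
finite graph preserves the properties in (b), so we may check them on the full
transition graph.

Each vertex has at most one outgoing edge, so any cycle would be directed. But the
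exponent of $2$ in $y$ increases along every edge. The graph is therefore a
forest. If $k\in\Tot$, every component has a terminal vertex $(\sigma,y)$. All its
other vertices lead to this one in at most $\log_2y$ steps, so the component is
finite. If $k\notin\Tot$, there is an infinite run. Multiplying $y$ by a prime
$>M$ gives another one. It lies in a different component, because the part of $y$
prime to $2p_1\cdots p_g$ is constant on components.
\end{proof}

Next we draw $G_k$ in the plane. Fix a prime $\ell>\max(\kappa,J,M)$, and take
$h=\ell^2$ in the previous section. Number the rules $j=1,\dotsc,J$. Let $c_j$ be
the least power of $\ell$ which exceeds $\kappa\max(\alpha,\alpha')$, where
$\alpha,\alpha'$ are the slopes of the $j$-th rule. Since $M<\ell$,
\begin{equation}\label{window}
\kappa\max(\alpha,\alpha')<c_j<h\kappa\min(\alpha,\alpha').
\end{equation}
To either side $(\sigma,\alpha,\beta)$ of the $j$-th rule we attach the line in
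$\R^2$ parametrized by $x\in\R$ as follows:
\begin{equation}\label{line}
\begin{gathered}
z(x)=\big((h+1)X-Y,\ Y-X\big),\\
X=\kappa(\alpha x+\beta)+\sigma,\qquad Y=c_jx-j .
\end{gathered}
\end{equation}
On this line $\xi=hX$ and $\eta=hY$. Let $\Sigma_k$ be the union of these $2J$
lines. For $\epsilon\in\{0,1\}^2$, put
$$Z_\epsilon=\{z\in\N^2 : z+\epsilon/2\in\Sigma_k\}.$$

\begin{lem}\label{lines}
Apart from isolated vertices, $\Gamma_{Z_0}$ is the barycentric subdivision of
$G_k$ with finitely many edges removed, and its labels are multiples of $h$. For
$\epsilon\ne0$, the graph $\Gamma_{Z_\epsilon}$ is a forest with finite
components.
\end{lem}
\begin{proof}
The line \eqref{line} has direction
$$v=\big((h+1)\kappa\alpha-c_j,\ c_j-\kappa\alpha\big).$$
Both coordinates are positive by \eqref{window}, so $z(x)$ is in the first
quadrant for large $x$. For $x\le0$ it is not, as $Y<0$. A common prime factor of
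the two coordinates would divide $h\kappa\alpha$ and $c_j-\kappa\alpha$. This is
impossible, since $h$ and $c_j>1$ are powers of $\ell$ and $\ell\nmid\kappa\alpha$.
So $v$ is primitive. As $z(0)\in\Z^2$, we have $z(x)\in\Z^2$ exactly for $x\in\Z$,
and $z(x)\in\frac12\Z^2$ exactly for $x\in\frac12\Z$.

For an integer $x\ge1$ with $z(x)\in\N^2$, the edge $z(x)$ joins $[hX]$ to
$[hY]'$. The maps
$$(\sigma,y)\mapsto[h(\kappa y+\sigma)],\qquad (j,x)\mapsto[h(c_jx-j)]'$$
are injective, the second because $\ell\mid c_j$ and $1\le j<\ell$. They identify
the two ends of $z(x)$ with the vertex $(\sigma,\alpha x+\beta)$ of $G_k$ and with
the midpoint of its edge $(j,x)$. This proves the first assertion.

For $x\in\frac12+\Z$, the point $z(x)$ lies in $\Z^2+v/2$. Since $\kappa$, $h$ and
$c_j$ are odd, $v\equiv(1,1+\alpha)\bmod2$. The two slopes of a rule have opposite
parity. Hence, for a given $\epsilon\ne0$, at most one of the two lines of each
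rule contributes to $Z_\epsilon$. If $z\in Z_\epsilon$, the value $\eta(z)$
determines $Y=\eta(z+\epsilon/2)/h$. Now $2Y\equiv-2j\bmod\ell$, so it determines
$j$, then the line, and then $x$. Thus each vertex $[t]'$ lies on at most one edge
of $\Gamma_{Z_\epsilon}$, and the components are finite stars.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}\,{\rm (ii)}]
Put $a_i=(x_i+\p_i)/\sqrt2$ and $N_i=a_i^*a_i$. The Hermite functions identify
$L^2(\R^2)$ with $\ell^2(\N^2)$. Under this identification $N_i$ is multiplication
by the coordinate $m_i$ of $m\in\N^2$, and $a_i=\sqrt{m_i+1}\;T_i$. The space $\sF$
is dense in $\sS(\R^2)$ for the Schwartz topology, so an element of $A_2$ has the
same closure on both domains.

The operators $S_i=(N_i+1)^{-1}a_i^2$ commute, and
$$S_i=\sqrt{\frac{m_i+2}{m_i+1}}\;T_i^2,\qquad
S_i^{\,l}=\prod_{j=0}^{l-1}(N_i+2j+1)^{-1}\cdot a_i^{2l}.$$
Let $\Phi_k\in\Z[m_1,m_2]$ be a product of $2J$ affine forms whose real zero set
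is $2\Sigma_k$. Set
$$\Pi(m)=(m_2+1)(m_2+3)\prod_{j=0}^{h+1}(m_1+2j+1),$$
write $N=(N_1,N_2)$ and $\la N\ra=1+N_1+N_2$, and define
\begin{equation}\label{Lk}
L_k=\la N\ra^5\,\Pi(N)\,(S_1-S_2)(S_1^{h+1}-S_2)\,\la N\ra^2\,\Phi_k(N).
\end{equation}
The factor $\Pi(N)$ clears all denominators. So $L_k$ is a polynomial over $\Z$ in
the $N_i$ and $a_i^2$, hence an element of $A_2$ with rational coefficients. It is
computable from $k$. Its degree is bounded in terms of $h$ and $J$, which do not
depend on $k$.

Define $\gamma_0:\N\to\R$ by
$$\gamma_0(0)=\gamma_0(1)=1,\qquad
\gamma_0(t+2)=\gamma_0(t)\sqrt{\frac{t+2}{t+1}} .$$
By induction $1\le\gamma_0(t)^2\le t+1$. So $\gamma(m)=\gamma_0(m_1)\gamma_0(m_2)$
satisfies $1\le\gamma(m)\le\la m\ra$, and $S_i=\gamma^{-1}T_i^2\gamma$. The
operator $L_k$ and its transpose preserve the four sets $2\N^2+\epsilon$. On each
of them, in the coordinate $z$ given by $m=2z+\epsilon$, we find that
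$L_ku=\omega\Box(wu)$ with
$$w(z)=\gamma(m)\la m\ra^2\Phi_k(m),\qquad
\omega(z)=\gamma(m)^{-1}\la m\ra^5\Pi(m).$$
As $\Phi_k$ takes integer values, \eqref{weights} holds with $Z=Z_\epsilon$.

Thus $L_k^*L_k$ is the orthogonal sum of four operators of the kind considered in
theorem \ref{graph}. By lemma \ref{lines} and theorem \ref{graph}(i), the three
summands with $\epsilon\ne0$ are essentially self-adjoint. By lemmas \ref{rules}
and \ref{lines}, the summand with $\epsilon=0$ falls under theorem \ref{graph}(i)
if $k\in\Tot$, and under theorem \ref{graph}(ii) if $k\notin\Tot$. This proves the
first assertion.

For $n>2$, let $L_k^*L_k$ act on the first two variables. In the Hermite basis it
is an orthogonal sum of copies of the operator just studied. So the problem is
$\Pi^0_2$-hard for every $n\ge2$. Finally, a symmetric $H\in A_n$ is essentially
self-adjoint if and only if $H+i$ and $H-i$ have dense range. This means that for
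each sign, each Hermite function $f$ and each integer $j\ge1$, there is a finite
$\Q(i)$-linear combination $u$ of Hermite functions with $\|(H\pm i)u-f\|<1/j$.
When $H$ has coefficients in $\Q(i)$, this is an inequality between explicit real
algebraic numbers, and so is decidable. The problem is therefore in $\Pi^0_2$.
\end{proof}

\end{document}
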